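\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lam}{\lambda}
\newcommand{\dth}{\frac{d\theta}{2\pi}}

\begin{document}

\title[A short proof of irregular operator sampling]{A short self-contained proof of the irregular sampling theorem for operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Pfander gave necessary and sufficient density conditions for
an irregular train of impulses to identify bandlimited operators.
Their proof rests on the density theorems of Beurling and Landau. We
prove their theorem in full without quoting any result of sampling
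theory. Necessity follows from one explicit test function, and
sufficiency from one application of Jensen's formula to an
interpolation error. Their multi-channel identity is also obtained in
a few lines, together with a version for irregular sets.
\end{abstract}

\maketitle

\section{Introduction}

A function of bandwidth $\Omega$ can be recovered stably from its
values on a uniformly discrete set if the lower density of the set
exceeds $\Omega$, and it cannot be if that density is less than
$\Omega$. This extension of the classical sampling theorem goes back
to Beurling \cite{Beu} and Landau \cite{Lan}; see also \cite{DS,Jaf}.

In operator sampling the unknown is a time-varying channel, and the
data are its response to a train of impulses. The subject originates
with Kailath \cite{Kai} and Bello \cite{Bel}, whose identifiability
criteria were proved in \cite{KP,PW06} with regularly spaced impulses.
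Hong and Pfander \cite{HP} allowed irregular spacing. Their main
result in this direction, \cite[Theorem~4.6]{HP}, concerns
Hilbert--Schmidt operators with delay spread $T$ and Doppler spread
$\Omega$. A uniformly discrete set which carries an identifier must
have lower density at least $\Omega$, and a set of lower density
greater than $\Omega$ whose gaps are at least $T$ does carry one. The
necessary condition was later extended to other spreading supports in
\cite{PW15}.

Our purpose is to give a simple and complete proof of this result,
which is Theorem~\ref{main} below. The proof in \cite{HP} is a
reduction to the theorems of Beurling and Landau, and nearly all of
the difficulty lies in those two theorems. We keep the reduction, in
coordinates that make it immediate, and replace the two theorems by
short direct arguments.

For sufficiency, the shortest earlier route known to us has three
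stages. Sampling of bounded bandlimited functions is reduced by
compactness to uniqueness on all weak limits of translates of the set
\cite{Beu}. Uniqueness is then obtained from Jensen's formula.
Finally, the result is transferred from $L^\infty$ to $L^2$, most
simply as in Olevskii and Ulanovskii \cite{OU12}. Alternatively, one
can start from Kahane's interpolation theorem and use perturbation and
duality \cite{OUd}. We keep only Jensen's formula. Applied to the
difference between a function and its Lagrange polynomial in a disc of
fixed radius, it gives a pointwise inequality whose integral is the
$L^2$ sampling inequality. No compactness argument, weak limit or
second function space occurs, and the constants are explicit. As in
the elementary proofs for sets with maximal gap less than $1/\Omega$
\cite{Gro92,Gag}, the last step is to absorb an error term.

For necessity, Landau estimated the eigenvalues of concentration
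operators. Simpler proofs, based on dual frames and localization
estimates, are due to Ramanathan and Steger \cite{RS}, in the setting
of Gabor systems, and to Nitzan and Olevskii \cite{NO}. These methods
cover general spectra. For an interval, which is all that is needed
here, we write down a function with small samples: a finite product of
sines, multiplied by a sinc function centred at its maximum. Spending
spare bandwidth on a decaying factor is a standard device, see
\cite{OU12}, and a related passage from trigonometric polynomials to
bandlimited functions is used in \cite{OU15} to estimate sampling
constants near the critical density.

Section~2 fixes notation and computes the response to an impulse
train. Section~3 recalls the uniform case, which is not needed for the
main theorem. Section~4 proves the main theorem. Section~5 derives the
principal multi-channel result \cite[Theorem~5.1]{HP}. Theorem numbers
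from \cite{HP} refer to the arXiv version.

\section{Preliminaries}

We use $\hat f(\nu)=\int f(x)e^{-2\pi ix\nu}dx$ and write $\|\cdot\|$
for the norm of $L^2(\R)$. The notation $A\asymp B$ means
$cA\le B\le CA$, with positive constants independent of the function
or operator in question. Throughout, $T,\Omega>0$.

The Paley--Wiener space $PW_\Omega$ consists of all $f\in L^2(\R)$
with $\hat f$ supported in $[-\frac\Omega2,\frac\Omega2]$. We identify
$f$ with the entire function $\int\hat f(\nu)e^{2\pi iz\nu}d\nu$. The
Cauchy--Schwarz inequality and Plancherel's theorem give, for $x\in\R$
and $z\in\mathbb C$,
\begin{equation}\label{basic}
|f(x)|^2\le\Omega\|f\|^2,\qquad \|f'\|\le\pi\Omega\|f\|,\qquad
\|f(\cdot+z)\|\le e^{\pi\Omega|\operatorname{Im}z|}\|f\|.
\end{equation}
We shall also use Jensen's formula. If $F$ is entire, $F(x)\ne0$, and
$n_F(r)$ is the number of zeros of $F$ in $|z-x|<r$, counted with
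multiplicity, then
\begin{equation}\label{jensen}
\log|F(x)|=\int_0^{2\pi}\log|F(x+Re^{i\theta})|\dth-\int_0^R\frac{n_F(r)}{r}\,dr,
\qquad R>0.
\end{equation}

A Hilbert--Schmidt operator on $L^2(\R)$ has the form
$$Hu(x)=\int\kappa_H(x,y)u(y)\,dy=\int h_H(t,x)u(x-t)\,dt,$$
where $\kappa_H(x,y)=h_H(x-y,x)$ and $\|H\|_{HS}=\|h_H\|_{L^2(\R^2)}$.
Its spreading function $\eta_H(t,\nu)$ is the Fourier transform of
$h_H(t,x)$ in $x$, or equivalently the symplectic Fourier transform of
its Kohn--Nirenberg symbol.

\begin{defn}
The operator Paley--Wiener space
$$OPW_{T,\Omega}=OPW([0,T]{\times}[-\tfrac\Omega2,\tfrac\Omega2])$$
consists of the Hilbert--Schmidt operators whose spreading function is
supported in $[0,T]{\times}[-\frac\Omega2,\frac\Omega2]$. An input $g$
identifies $OPW_{T,\Omega}$ if $\|Hg\|\asymp\|H\|_{HS}$ on this space.
\end{defn}

For $H\in OPW_{T,\Omega}$ put $f_t(y)=h_H(t,t+y)$. After a change of
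$h_H$ on a null set, we have $f_t\in PW_\Omega$ for all $t$ and
$f_t=0$ for $t\notin[0,T)$. Moreover,
\begin{equation}\label{norm}
\kappa_H(x,y)=f_{x-y}(y),\qquad \|H\|_{HS}^2=\int_0^T\|f_t\|^2\,dt.
\end{equation}

A sequence $\Lambda=\{\lam_k\}_{k\in\Z}\subset\R$ is uniformly
discrete, with separation constant $\delta>0$, if
$\lam_{k+1}-\lam_k\ge\delta$ for all $k$. For $c\in l^\infty(\Z)$, the
response of $H$ to the impulse train $g=\sum_kc_k\delta_{\lam_k}$ is,
as in \cite{HP},\footnote{Inputs in \cite{HP} are required to lie in
the dual of the Feichtinger algebra $S_0(\R)$. This is automatic for
these trains, because every $u\in S_0(\R)$ is continuous and satisfies
$\sum_n\max_{[n,n+1]}|u|\le C\|u\|_{S_0}$ \cite[Section~12.1]{Gro01}.}
\begin{equation}\label{response}
Hg(x)=\sum_kc_k\,\kappa_H(x,\lam_k)=\sum_kc_k\,f_{x-\lam_k}(\lam_k).
\end{equation}
Only the terms with $\lam_k\in(x-T,x]$ can be nonzero. Substituting
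$x=t+\lam_k$ in the $k$-th term, we find that the total energy of the
individual responses is
\begin{equation}\label{energy}
E_\Lambda(H):=\int_\R\sum_k|\kappa_H(x,\lam_k)|^2\,dx
=\int_0^T\sum_k|f_t(\lam_k)|^2\,dt.
\end{equation}

\begin{lem}\label{output}
We have $\|Hg\|^2\le\lceil T/\delta\rceil\,\|c\|_\infty^2\,E_\Lambda(H)$.
If $\delta\ge T$ and all $c_k=1$, then $\|Hg\|^2=E_\Lambda(H)$.
\end{lem}

\begin{proof}
The sum (\ref{response}) has at most $\lceil T/\delta\rceil$ nonzero
terms. Apply the Cauchy--Schwarz inequality and integrate in $x$. In
the second case there is at most one term, so equality holds.
\end{proof}

\section{Uniform sampling of operators}

In these coordinates the uniform theorem \cite[Theorem~3.1]{HP} is the
classical sampling theorem applied to each $f_t$. The idea is
Kailath's, and the proof is a condensed form of the one in \cite{HP}.

\begin{thm}\label{uniform}
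Let $T\le a\le1/\Omega$ and $g=\sum_k\delta_{ka}$. Let
$\varphi\in PW_{2/a-\Omega}$ satisfy $\hat\varphi=1$ on
$[-\frac\Omega2,\frac\Omega2]$, and let $\psi\in L^\infty(\R)$ be
supported in $[T-a,a]$ and equal to $1$ on $[0,T]$. Then every
$H\in OPW_{T,\Omega}$ satisfies $\|H\|_{HS}=\sqrt a\,\|Hg\|$ and, for
almost every $t$,
$$h_H(t,x)=a\,\psi(t)\sum_{n\in\Z}(Hg)(t+na)\,\varphi(x-t-na),\qquad x\in\R.$$
\end{thm}

\begin{proof}
For $f\in PW_\Omega$, the $1/a$-periodization of $\hat f$ has Fourier
series $a\sum_nf(na)e^{-2\pi ina\nu}$. Multiplied by $\hat\varphi$,
this series converges in $L^1$ to $\hat f$. Parseval's identity and
Fourier inversion give
\begin{equation}\label{shannon}
\|f\|^2=a\sum_n|f(na)|^2,\qquad f(y)=a\sum_nf(na)\,\varphi(y-na).
\end{equation}
Take $f=f_t$. The first identity, with (\ref{norm}), (\ref{energy})
and Lemma~\ref{output}, gives the norm formula. The second, at
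$y=x-t$, gives the expansion, since
$\psi(t)(Hg)(t+na)=f_t(na)$ for almost every $t$ by (\ref{response}).
\end{proof}

\section{Irregular sampling of operators}

\subsection{Two estimates in Paley--Wiener spaces}

In this subsection $\Lambda$ is uniformly discrete with separation
constant $\delta$.

\begin{defn}
The lower Beurling density of $\Lambda$ is
$$D^-(\Lambda)=\liminf_{\ell\to\infty}\ \min_{u\in\R}\frac{\#(\Lambda\cap[u,u+\ell))}{\ell}.$$
\end{defn}

The next two propositions are the density theorems of Landau and
Beurling for an interval. We prove them from (\ref{basic}) and
(\ref{jensen}).

\begin{prop}\label{sparse}
If $D^-(\Lambda)<\Omega$, then
$\sum_{\lam\in\Lambda}|f(\lam)|^2/\|f\|^2$ takes arbitrarily small
values on $PW_\Omega\setminus\{0\}$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ with $D^-(\Lambda)<\Omega-\varepsilon$. Given
$\rho>0$, there are $\ell>0$ and $u\in\R$ such that
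$I=[u-\rho,u+\ell+\rho)$ contains at most $(\Omega-\varepsilon)\ell$
points of $\Lambda$. The product
$$P(y)=\prod_{\lam\in\Lambda\cap I}\sin\frac{\pi(y-\lam)}{\ell}$$
is therefore a nonzero linear combination of exponentials
$e^{2\pi i\nu y}$ with $|\nu|\le(\Omega-\varepsilon)/2$. Since $|P|$
has period $\ell$, it attains its maximum over $\R$ at some
$y_0\in[u,u+\ell]$. Set
$$f(y)=\frac{P(y)}{P(y_0)}\cdot\frac{\sin\pi\varepsilon(y-y_0)}{\pi\varepsilon(y-y_0)}.$$
The second factor lies in $PW_\varepsilon$, so $f\in PW_\Omega$. As
$f(y_0)=1$, (\ref{basic}) gives $\|f\|^2\ge1/\Omega$. On the other
hand, $f$ vanishes at all $\lam\in\Lambda$ with $|\lam-y_0|<\rho$, and
$|f(y)|\le(\pi\varepsilon|y-y_0|)^{-1}$. Hence
$$\sum_{\lam\in\Lambda}|f(\lam)|^2\le\frac{2}{\pi^2\varepsilon^2}\sum_{j=0}^\infty\frac1{(\rho+j\delta)^2},$$
which tends to $0$ as $\rho\to\infty$.
\end{proof}

\begin{prop}\label{dense}
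If $D^-(\Lambda)>\Omega$, then
$\sum_{\lam\in\Lambda}|f(\lam)|^2\asymp\|f\|^2$ for $f\in PW_\Omega$.
\end{prop}

\begin{proof}
The upper bound is standard. For $y\in J=[\lam,\lam+\delta)$ we have
$|f(\lam)|^2\le|f(y)|^2+2\int_J|ff'|$. Averaging over $y$, summing
over $\lam$ and using (\ref{basic}), we get
$\sum_\lam|f(\lam)|^2\le(\delta^{-1}+2\pi\Omega)\|f\|^2$.

For the lower bound, choose $d>\Omega$ and $b>0$ such that every
interval $(x-r,x+r)$ with $r\ge b$ contains at least $2dr$ points of
$\Lambda$. Then fix $R\ge\max(b,\delta)$ so large that
\begin{equation}\label{radius}
2d(R-b)\ge2\Omega R+\log2.
\end{equation}
Given $x\in\R$, let $p$ be the Lagrange polynomial interpolating $f$
on $\Lambda_x=\Lambda\cap(x-R,x+R)$, and put
$s(x)=(\sum_{\lam\in\Lambda_x}|f(\lam)|^2)^{1/2}$. There are at most
$m=\lceil2R/\delta\rceil$ nodes. So, with $K=\sqrt m\,(2R/\delta)^m$,
\begin{equation}\label{lagrange}
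|p(z)|=\Big|\sum_{\lam\in\Lambda_x}f(\lam)\prod_{\mu\in\Lambda_x\setminus\{\lam\}}\frac{z-\mu}{\lam-\mu}\Big|
\le K s(x),\qquad|z-x|\le R.
\end{equation}

Apply (\ref{jensen}) to $F=f-p$, assuming for the moment that
$F(x)\ne0$. Since $F$ vanishes on $\Lambda_x$, we have $n_F(r)\ge2dr$
for $b\le r\le R$, and the last integral in (\ref{jensen}) is at least
$2d(R-b)$. The weight $w(\theta)=e^{-\pi\Omega R|\sin\theta|}$
satisfies $\int_0^{2\pi}\log w(\theta)\dth=-2\Omega R$. Thus, by
(\ref{radius}) and the convexity of the exponential function,
$$|F(x)|\le\frac12\exp\int_0^{2\pi}\log\big(w(\theta)|F(x+Re^{i\theta})|\big)\dth
\le\frac12\int_0^{2\pi}w(\theta)|F(x+Re^{i\theta})|\dth.$$
The resulting bound is trivial if $F(x)=0$. Using (\ref{lagrange}) and
$w\le1$ to remove $p$ from both sides, we obtain
$$|f(x)|\le\frac32K s(x)+\frac12\int_0^{2\pi}w(\theta)|f(x+Re^{i\theta})|\dth,
\qquad x\in\R.$$

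Now take $L^2$ norms in $x$. By (\ref{basic}),
$w(\theta)\|f(\cdot+Re^{i\theta})\|\le\|f\|$ for each $\theta$, so
Minkowski's inequality gives $\|f\|\le\frac32K\|s\|+\frac12\|f\|$.
Since $\|s\|^2=2R\sum_\lam|f(\lam)|^2$, this means
\[
\|f\|^2\le18RK^2\sum_{\lam\in\Lambda}|f(\lam)|^2.\qedhere
\]
\end{proof}

\subsection{The density theorem in operator Paley--Wiener spaces}

\begin{defn}
A uniformly discrete sequence $\Lambda=\{\lam_k\}_{k\in\Z}$ is a set
of sampling for $OPW_{T,\Omega}$ if $\sum_kc_k\delta_{\lam_k}$
identifies $OPW_{T,\Omega}$ for some $c\in l^\infty(\Z)$.
\end{defn}

\begin{thm}[{\cite[Theorem~4.6]{HP}}]\label{main}
Let $\Lambda=\{\lam_k\}_{k\in\Z}$ be uniformly discrete.
\begin{enumerate}
\item If $\Lambda$ is a set of sampling for $OPW_{T,\Omega}$, then
$D^-(\Lambda)\ge\Omega$.
\item If $D^-(\Lambda)>\Omega$ and $\lam_{k+1}-\lam_k\ge T$ for all
$k$, then $\Lambda$ is a set of sampling for $OPW_{T,\Omega}$, with
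identifier $\sum_k\delta_{\lam_k}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $g=\sum_kc_k\delta_{\lam_k}$ be an identifier. Following
\cite{HP}, associate with $f\in PW_\Omega$ the operator
$H\in OPW_{T,\Omega}$ given by $h_H(t,x)=\chi_{[0,T)}(t)f(x-t)$, so
that $f_t=f$ for $0\le t<T$. By Lemma~\ref{output},
$$T\|f\|^2=\|H\|_{HS}^2\le C\|Hg\|^2
\le C\lceil T/\delta\rceil\,\|c\|_\infty^2\,T\sum_k|f(\lam_k)|^2,$$
with $C$ independent of $f$. Proposition~\ref{sparse} now excludes
$D^-(\Lambda)<\Omega$.

(2) Apply Lemma~\ref{output} with $\delta=T$, and
Proposition~\ref{dense} to each $f_t$:
\[
\Big\|H\sum_k\delta_{\lam_k}\Big\|^2=\int_0^T\sum_k|f_t(\lam_k)|^2\,dt
\asymp\int_0^T\|f_t\|^2\,dt=\|H\|_{HS}^2.\qedhere
\]
\end{proof}

\begin{rem}
The proof supplies the constants in (2). With $R$ and $K$ as in
Proposition~\ref{dense} for $\delta=T$,
$$\frac{1}{18RK^2}\,\|H\|_{HS}^2\le\Big\|H\sum_k\delta_{\lam_k}\Big\|^2
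\le\Big(\frac1T+2\pi\Omega\Big)\|H\|_{HS}^2.$$
We have made no attempt to optimize them.
\end{rem}

\begin{exa}
Density does not decide the case $D^-(\Lambda)=\Omega$. For
$T=\Omega=1$, the set $\Z$ is a set of sampling by
Theorem~\ref{uniform}. The set $\Z\setminus\{0\}$ is not, since the
operator with $f_t(y)=\sin(\pi y)/(\pi y)$ for $0\le t<1$ annihilates
every impulse train supported on it.
\end{exa}

\section{Multi-channel sampling of operators}

If some gaps of $\Lambda$ are shorter than $T$, the responses in
(\ref{response}) overlap. Hong and Pfander separate them, for
$\Lambda=\frac1M\Z$, by weighting the impulses with roots of unity.
Their proof cuts the outputs into pieces and relates these by a
sequence of unitary matrices. It is enough to observe that the cross
terms cancel at each point $x$, and this does not require a lattice.
Part (1) below is \cite[Theorem~5.1]{HP}.

\begin{thm}\label{multi}
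Let $\Lambda=\{\lam_k\}_{k\in\Z}$ be uniformly discrete, let $L\in\N$
satisfy $\lam_{k+L}-\lam_k\ge T$ for all $k$, and put
$g_j=\sum_ke^{2\pi ijk/L}\delta_{\lam_k}$. Then
\begin{equation}\label{multieq}
\sum_{j=0}^{L-1}\|Hg_j\|^2=L\,E_\Lambda(H),\qquad H\in OPW_{T,\Omega}.
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item For $M,N\in\N$ and $H\in OPW_{N,M}$,
$$\|H\|_{HS}^2=\frac1{M^2N}\sum_{j=0}^{MN-1}
\Big\|H\sum_{k\in\Z}e^{2\pi ijk/(MN)}\delta_{k/M}\Big\|^2.$$
\item If $D^-(\Lambda)>\Omega$, then
$\sum_{j=0}^{L-1}\|Hg_j\|^2\asymp\|H\|_{HS}^2$ on $OPW_{T,\Omega}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $x$. Two distinct indices $k,k'$ with
$\lam_k,\lam_{k'}\in(x-T,x]$ satisfy $0<|k-k'|<L$, so
$\sum_{j=0}^{L-1}e^{2\pi ij(k-k')/L}=0$. Therefore (\ref{response})
gives
$$\sum_{j=0}^{L-1}|Hg_j(x)|^2=L\sum_k|\kappa_H(x,\lam_k)|^2,$$
and integration yields (\ref{multieq}). For (1), take $\lam_k=k/M$ and
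$L=MN$. Then $E_\Lambda(H)=M\|H\|_{HS}^2$ by (\ref{energy}) and
Parseval's identity in (\ref{shannon}). For (2), apply
Proposition~\ref{dense} to each $f_t$ in (\ref{energy}).
\end{proof}

\begin{rem}
One can always take $L=\lceil T/\delta\rceil$. Thus, whatever the
value of $T\Omega$, a uniformly discrete set with
$D^-(\Lambda)>\Omega$ carries finitely many inputs which jointly
identify $OPW_{T,\Omega}$. If $D^-(\Lambda)<\Omega$, no finite family
of impulse trains on $\Lambda$ with bounded weights does so. To see
this, sum the bound of Lemma~\ref{output} over the family in the proof
of Theorem~\ref{main}\,(1).
\end{rem}

\end{document}
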